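\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\n}{\nabla}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Curvature estimates and eventual convexity]
{Curvature estimates and eventual convexity for the level sets of
solutions to reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded nonnegative solutions of $u_t=\Delta u+f(u,t)$ in
$\R^n$ with compactly supported initial data. With no structural
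condition on $f$ and no convexity of the data, we prove that outside a
fixed ball all principal curvatures of the spatial level surfaces equal
$|x|^{-1}+O(|x|^{-2}+t^{-1}|x|^{-1})$. Both error terms are sharp. We
deduce that every solution which spreads or dies out becomes
quasiconcave in finite time. The same holds for every such bounded
solution if $f=f(u)$ has simple zeros. An asymptotic form of the estimate
is proved for rotationally invariant fully nonlinear equations.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the principal curvatures of the spatial level
surfaces of solutions to parabolic equations, and about whether these
surfaces become convex when they are not convex initially. A function
$v$ on $\R^n$ is {\it quasiconcave} if all the sets $\{v\ge h\}$ are
convex. We call $v\in C^2(\R^n)$ {\it strongly quasiconcave} if
\begin{equation}\label{sq}
v_e(x)=0\quad\Longrightarrow\quad v_{ee}(x)<0,
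\qquad x\in\R^n,\ e\in\Sph .
\end{equation}
Such a function is unimodal on every line, hence quasiconcave. It has at
most one critical point, which is a nondegenerate maximum, and elsewhere
its level surfaces have positive principal curvatures.

For elliptic equations, the convexity of level sets goes back to Gabriel
\cite{Ga} and Lewis \cite{Le}, who treated harmonic and $p$-harmonic
functions. Caffarelli-Spruck \cite{CS} considered semilinear equations in
convex rings, and Korevaar \cite{Ko} introduced the constant rank theorem
for level surfaces. Fully nonlinear equations were studied by
Bianchini-Longinetti-Salani \cite{BLS} and Bian-Guan-Ma-Xu \cite{BGMX}.
These results require a structural condition on the equation. Without
one, convexity can fail even for $\Delta u+f(u)=0$, as was shown by
Hamel-Nadirashvili-Sire \cite{HNS} and, for stable solutions, by Zhang
\cite{Z1}. See \cite{Z2} for a recent survey.

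The quantitative question is how curved the level surfaces are.
Longinetti \cite{Lo}, Ma-Ou-Zhang \cite{MOZ}, Chang-Ma-Yang \cite{CMY},
Guan-Xu \cite{GX} and Weinkove \cite{We} bounded the Gaussian curvature
or the smallest principal curvature from below by boundary quantities.
Here too the equation must have a special structure, and the boundary
must be strictly convex.

For the heat equation in a convex ring with zero initial data, the level
sets are convex by Borell \cite{Bo} and strictly convex by
Chen-Ma-Salani \cite{CMS}. Chen-Shi \cite{ChS} studied the constant rank
property and lower curvature bounds for solutions of
$u_t=F(\n^2u,\n u,u,t)$, assuming a structural condition on $F$ and
quasiconcavity of $u(\cdot,t)$ for all $t$. The latter assumption is hard
to verify, because even the heat flow destroys quasiconcavity; see
Ishige-Salani \cite{IS} and Chau-Weinkove \cite{CW}.

We show that both assumptions can be dropped, after a finite time, when
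the initial datum has compact support. Let $n\ge2$ and consider
\begin{equation}\label{eq}
u_t=\Delta u+f(u,t)\quad\text{in }\R^n\times(0,\infty),
\qquad u(\cdot,0)=u_0 .
\end{equation}
We assume that $f$ and its $u$-derivatives are continuous on
$\R\times[0,\infty)$, with
\begin{equation}\label{f}
f(0,t)=0,\qquad |\partial_u^kf|\le A_k\quad(k\ge1),
\end{equation}
and that, for some $R\ge1$,
\begin{equation}\label{u}
0\le u\le1,\qquad \|u_0\|_{L^\infty}>0,\qquad
u_0=0\ \text{ outside }B_R .
\end{equation}
The bound $u\le1$ is a normalization of boundedness, and $f$ may be cut
off outside the range of $u$. A constant is called {\it universal} if it
depends only on $n$, $R$ and the numbers $A_k$. Principal curvatures
$\kappa_1,\dots,\kappa_{n-1}$ are taken with respect to $\n u/|\n u|$, so
they are positive for a radially decreasing function.

Problem \eqref{eq} contains the Fisher-KPP, bistable, ignition and
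multistable equations; see Aronson-Weinberger \cite{AW}. Jones \cite{Jo}
found that the normal lines of the level surfaces meet the convex hull of
the support of $u_0$. Distant level surfaces are therefore radial graphs
with a bounded Lipschitz constant. They need not approach spheres
(Yagisita \cite{Ya}, Roussier \cite{Ro}), and a Lipschitz bound gives no
information on their curvature. Our first theorem bounds the derivatives
of every order.

\begin{theorem}\label{th1}
Suppose \eqref{eq}--\eqref{u} hold. There are universal constants $R_*$,
$C$ and $C_k$ with the following property. If $t>0$ and $|x|\ge R_*$,
then $\{y:u(y,t)=u(x,t)\}$ is a smooth radial graph
$\{\varrho(\theta)\theta:\theta\in\Sph\}$ with
$\big|\varrho-|x|\big|\le2R$ and
\begin{equation}\label{rho}
|\n^k_{\Sph}\varrho|\le C_k\Big(1+\frac{|x|}t\Big)^{k-1},\qquad k\ge1 .
\end{equation}
Its principal curvatures at $x$ satisfy
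\begin{equation}\label{kappa}
\Big|\kappa_i-\frac1{|x|}\Big|\le C\Big(\frac1{|x|^2}+\frac1{t|x|}\Big),
\qquad i=1,\dots,n-1 .
\end{equation}
\end{theorem}

No lower bound on $|\n u|$ is assumed. Thus \eqref{kappa} holds on the
fronts, ahead of them, and on the plateaus behind and between them. The
next theorem treats the remaining ball.

\begin{theorem}\label{th2}
Suppose \eqref{eq}--\eqref{u} hold. There are positive universal
constants $R^*$, $T^*$, $\ve^*$ such that $u(\cdot,t)$ is strongly
quasiconcave in $\R^n$ whenever
\[
t\ge T^*\qquad\text{and}\qquad\osc_{B_{R^*}}u(\cdot,t)\le\ve^* .
\]
In particular, if $u(\cdot,t)$ converges locally uniformly to a constant,
then it is strongly quasiconcave for all large $t$.
\end{theorem}

Together with a convergence theorem of Du-Pol\'a\v cik \cite{DP}, this
gives a statement with no hypothesis on the large time behavior.

\begin{corollary}\label{cor}
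Let $f\in C^\infty([0,\infty))$, $f(0)=0$, and $f'\ne0$ at every zero of
$f$. Let $u$ be a bounded solution of $u_t=\Delta u+f(u)$ in
$\R^n\times(0,\infty)$ whose initial datum is continuous, nonnegative,
compactly supported and not identically zero. Then $u(\cdot,t)$ is
strongly quasiconcave for all large $t$.
\end{corollary}

Finally we consider the fully nonlinear equations of \cite{ChS}, in the
whole space or outside an arbitrary compact set $K\subset B_R$:
\begin{equation}\label{F}
\left\{\begin{array}{ll}
u_t=F(\n^2u,\n u,u,t)&\text{in }(\R^n\setminus K)\times(0,\infty),\\
u=1&\text{on }K\times[0,\infty),\\
u(\cdot,0)=0&\text{outside }B_R .
\end{array}\right.
\end{equation}
Here $F(A,p,u,t)$ is smooth. It and each of its derivatives are bounded
on bounded sets of $(A,p,u)$, uniformly in $t$. We assume
$F(OAO^T,Op,u,t)=F(A,p,u,t)$ for $O\in O(n)$ and, for some $\lambda>0$,
\begin{equation}\label{ell}
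\lambda I\le\Big(\frac{\partial F}{\partial A_{ij}}\Big)\le\lambda^{-1}I,
\qquad |F_p|+|F_u|\le\lambda^{-1}
\end{equation}
on a convex $O(n)$-invariant set containing all values of
$(\n^2u,\n u,u)$.

\begin{theorem}\label{th3}
Let $F$ be as above. Let $u\in C(\R^n\times[0,\infty))$, $0\le u\le1$, be
a classical solution of \eqref{F} whose spatial derivatives of every
order are bounded on $\{|x|\ge R,\ t\ge1\}$. For all $\delta,\ve>0$ there
is $N$ such that
\[
\frac{1-\ve}{|x|}\le\kappa_i(x,t)\le\frac{1+\ve}{|x|},
\qquad i=1,\dots,n-1,
\]
whenever $|x|\ge N$, $t\ge N$ and $|\n u(x,t)|\ge\delta$.
\end{theorem}

We do not know whether the sharp estimate \eqref{kappa} holds for
\eqref{F}, or whether Corollary \ref{cor} holds when $f$ has degenerate
zeros.

Neither error term in \eqref{kappa} can be improved. For the first, take
a translate of a radial solution. For the second, take $f=0$ and $u_0$
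even in $y_2$ and supported in $\{|y_2|\ge R/2\}$. On $\{x_2=0\}$ the
curvature in the direction $e_2$ is
\[
\frac1{|x-\langle y\rangle|}\Big(1-\frac{\langle y_2^2\rangle}{2t}\Big),
\]
where $\langle\cdot\rangle$ is the average with weight
$e^{-|x-y|^2/4t}u_0(y)$. It is negative for $t<R^2/8$, so a waiting time
is also necessary.

The closest earlier results are of two kinds. Lee-V\'azquez \cite{LV}
proved eventual concavity properties for the heat and porous medium
equations, where the solution converges to an explicit self-similar
profile. For the Fisher-KPP and bistable equations,
Roquejoffre-Rossi-Roussier-Michon \cite{RRR} and
Roquejoffre-Roussier-Michon \cite{RR} proved that a spreading front lies
at $r=ct-c'\log t+s(\theta)+o(1)$ with $s$ Lipschitz. By \eqref{rho}, $s$
is in fact smooth and the convergence holds in $C^\infty(\Sph)$. We are
not aware of an earlier proof of Corollary \ref{cor} even for these two
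equations.

The proof starts from the reflection argument of Jones and uses test
functions of Bernstein type. It has two main steps. We first show that
$|\Delta u|\le C|\n u|$ in a space-time cone, which yields a Harnack
inequality for $|\n u|$ with no time lag. We then differentiate in the
angular variables with the value of $u$ held fixed. The reaction term
drops out, and the error terms of order $k$ are absorbed by the
dissipation of the derivatives of lower order. This is why no structural
condition is needed.

Section 2 contains the proof of Theorem \ref{th1}. Theorem \ref{th2} and
Corollary \ref{cor} are proved in Section 3, and Theorem \ref{th3} in
Section 4.

\section{Proof of Theorem \ref{th1}}

We write $r=|x|$ and $\theta=x/r$, and $G_t$ is the heat kernel. The
letters $C,c$ denote positive universal constants. We use freely the
maximum principle for bounded solutions, the parabolic Harnack inequality
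and the interior estimates for spatial derivatives; see \cite{Li}.

Let $c_0=1+A_1$. Comparison with $e^{R+c_0t-x\cdot e}$, $e\in\Sph$, and
the interior estimates give $u>0$ and
\begin{equation}\label{decay}
|\n^ku|\le C_k(1+t^{-k/2})\min\{1,e^{c_0t-r}\},\qquad k\ge0 .
\end{equation}
Let $z$ be the difference between $u$ and its composition with an
isometry, or between $u$ and a solution of $\alpha'=f(\alpha,t)$. Then
\begin{equation}\label{lin}
z_t=\Delta z+Vz,\qquad |V|\le A_1,
\end{equation}
and the spatial derivatives of $V$ are universally bounded for $t\ge1$.
Bounded solutions of \eqref{lin} are given by the Feynman-Kac formula
\begin{equation}\label{FK}
z(x,t)=\int G_t(x-y)\,\mathbb E\Big[\exp\int_0^t
V\big(\tfrac stx+(1-\tfrac st)y+\beta_s,s\big)ds\Big]z(y,0)\,dy,
\end{equation}
where $\beta$ is the Brownian bridge on $[0,t]$ from $0$ to $0$
associated with $\Delta$.

\subsection{Estimates at infinity and near the origin}

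The first lemma is the classical reflection argument; see \cite{Jo,AC}.

\begin{lemma}\label{refl}
Let $e\in\Sph$ and $\mu\ge R$, and let $y^*$ be the reflection of $y$ in
the plane $\{y\cdot e=\mu\}$. For $t>0$ the following hold.
\begin{enumerate}
\item[(i)] $u(y,t)\le u(y^*,t)$ if $y\cdot e\ge\mu$.
\item[(ii)] If $x\cdot e\ge R$ and $0\le s<t$, then $u_e(x,t)<0$ and
\[
-u_e(x,t)\ge-e^{-A_1(t-s)}\,\partial_e\big(G_{t-s}*u(\cdot,s)\big)(x).
\]
\item[(iii)] $u(y,t)\le u(x,t)$ if $|y|\ge|x|+2R$.
\item[(iv)] If $\n u(x,t)\ne0$, the line $x+\R\,\n u(x,t)$ meets $B_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $z(y,t)=u(y^*,t)-u(y,t)$ solves \eqref{lin} and is odd with
respect to the plane. On the half-space $\{y\cdot e>\mu\}$ it is
nonnegative at $t=0$. Hence
$z(\cdot,t)\ge e^{-A_1(t-s)}G_{t-s}*z(\cdot,s)\ge0$ there, which gives
(i). Taking $\mu=x\cdot e$ and differentiating at $x$ gives the
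inequality in (ii), whose right side is positive for $s=0$. For (iii),
reflect in the plane bisecting $x$ and $y$, for which
$\mu=(|y|^2-|x|^2)/(2|y-x|)\ge R$. Finally, (ii) shows that $x\cdot e<R$
for every unit vector $e\perp\n u(x,t)$, which is (iv).
\end{proof}

Set $\psi=-u_r$. Fix an antisymmetric matrix $M$ of operator norm at most
$1$, and let $X=Mx\cdot\n$. By (ii) and (iv),
\begin{equation}\label{jones}
|Xu|\le R|\n u|,\qquad 0<\psi\le|\n u|\le2\psi
\qquad\text{for }r\ge2R .
\end{equation}
For $r\ge2R$ define
\begin{equation}\label{Z}
Z_1=\frac{Xu}\psi,\qquad \cD=X+Z_1\partial_r,\qquad Z_{k+1}=\cD Z_k .
\end{equation}
Then $\cD u=0$ and $Z_k=\cD^kr$. So if $r=\varrho(\theta)$ describes the
level surface near $x$, then
\begin{equation}\label{Zrho}
Z_k(x,t)=\frac{d^k}{d\ve^k}\Big|_{\ve=0}\varrho(e^{\ve M}\theta).
\end{equation}
We shall estimate $Z_k$ by the maximum principle in a space-time cone
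with a cylinder removed. The next two lemmas control the two parts of its
boundary.

\begin{lemma}\label{tail}
There are universal constants $c_1\ge1$ and $R_0\ge2R$ such that, for
$t>0$ and $r\ge\max\{R_0,c_1t\}$,
\[
|\Delta u|\le C\frac rt\,\psi,\qquad
|\n^jZ_k|\le C_{j,k}\,t^{-j}\Big(\frac rt\Big)^{k-1}
\quad(j\ge0,\ k\ge1).
\]
\end{lemma}

\begin{proof}
Put $\eta=x/t$ and $m(\eta,t)=\log u(t\eta,t)+t|\eta|^2/4$. We claim that
for a universal $c_1$,
\begin{equation}\label{m}
|\n_\eta^km|\le C_k\qquad\text{for }|\eta|\ge c_1,\ t>0,\ k\ge1 .
\end{equation}
The function $b=f(u,t)/u-f_u(0,t)$ satisfies the bounds \eqref{decay},
with other constants. By \eqref{FK}, there is $\gamma(t)>0$ such that
\begin{gather*}
e^{m}=\gamma(t)\int_{B_R}e^{\eta\cdot y/2-|y|^2/4t}\,
\mathbb E[e^{J}]\,u_0(y)\,dy,\\
J=\int_0^tb\big(s\eta+(1-\tfrac st)y+\beta_s,s\big)\,ds .
\end{gather*}
For $a>0$ let $\Xi=\sup_{0\le s\le t}(|\beta_s|-as)\ge0$. One coordinate
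of $\beta$ crosses the line $\sigma+as$, $\sigma>0$, with probability
$e^{-\sigma(\sigma+at)/t}\le e^{-a\sigma}$. Therefore
$\mathbb P(\Xi>\sigma)\le2ne^{-a\sigma/n}$.

If $|\eta|\ge c_1:=c_0+a+1$, the spatial argument of $b$ in $J$ has norm
at least $(c_0+1)s-R-\Xi$. Hence, for $k\ge0$,
\[
|\n^k_\eta J|\le C_k\int_0^\infty(s^k+s^{k/2})
\min\{1,e^{R+\Xi-s}\}\,ds\le C_k'(1+\Xi)^{k+1},
\]
with $C'_k$ independent of $a$. Choose $a=n(C_0'+1)$. Then every
$\eta$-derivative of $\mathbb E[e^J]$ is universally bounded, and
$\mathbb E[e^J]\ge c$ by Jensen's inequality. As $|y|\le R$, we obtain
$|\n_\eta^ke^m|\le C_ke^m$, and \eqref{m} follows.

By \eqref{m}, if $R_0$ is large and $r\ge\max\{R_0,c_1t\}$, then
\[
\frac\psi u=\frac r{2t}-\frac{\theta\cdot\n_\eta m}t\ge\frac r{4t},
\qquad
\frac{|\Delta u|}u\le|\n\log u|^2+|\Delta\log u|\le C\frac{r^2}{t^2}.
\]
This is the first estimate. Next,
\[
Z_1=\frac{2M\theta\cdot\n_\eta m}{1-2r^{-1}\theta\cdot\n_\eta m},
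\qquad
\cD=|\eta|\,\big(M\theta+r^{-1}Z_1\theta\big)\cdot\n_\eta .
\]
The denominator is at least $1/2$. The functions $\theta=\eta/|\eta|$ and
$r^{-1}=(t|\eta|)^{-1}$ are bounded together with all their
$\eta$-derivatives. By induction,
$|\n^j_\eta Z_k|\le C_{j,k}|\eta|^{k-1}$, which is the second estimate.
\end{proof}

\begin{lemma}\label{core}
Let $t\ge2$.
\begin{enumerate}
\item[(a)] If $2R\le|x|\le D$, then
$\osc_{B_D}u(\cdot,t-1)\le C(D)\,\psi(x,t)$.
\item[(b)] If $|x|=R_1\ge2R+4$, then
$\Delta u(x,t)\le C(R_1)\,\psi(x,t)$.
\end{enumerate}
Apart from the indicated dependence, the constants are universal.
\end{lemma}

\begin{proof}
Let $e=x/|x|$.

(a) Reflect in $\{y\cdot e=D+R\}$ and let $z(y,s)=u(y,s)-u(y^*,s)$. This
is a nonnegative solution of \eqref{lin} on $\{y\cdot e<D+R\}$. If
$y\in B_D$, then $|y^*|\ge D+2R$, so $u(y^*,s)\le\inf_{B_D}u(\cdot,s)$ by
Lemma \ref{refl}(iii). The Harnack inequality gives
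\[
\osc_{B_D}u(\cdot,t-1)\le\sup_{B_D}z(\cdot,t-1)\le Cz(De,t-\tfrac12)
=C\int_D^{D+2R}-u_e(\sigma e,t-\tfrac12)\,d\sigma .
\]
On $\{y\cdot e>R\}$ the function $-u_e$ is a positive solution of the
linearized equation. A second application of the Harnack inequality
bounds the last integral by $C\psi(x,t)$.

(b) Let $\bar u=u(\cdot,t-1)$. Its maximum $h_0$ is attained in
$\overline B_R$. Solve $\alpha'=f(\alpha,s)$ with $\alpha(t-1)=h_0$, and
apply \eqref{FK} to $\alpha-u$ on the time interval $[t-1,t]$:
\[
\alpha(t)-u(x,t)=\int\Gamma(x,y)\,(h_0-\bar u(y))\,dy .
\]
Here $\log\big(\Gamma(x,y)/G_1(x-y)\big)$ is universally bounded together
with its first two $x$-derivatives. Thus
$\Delta_x\Gamma\ge\Gamma\,\Delta_x\log\Gamma\ge-C\Gamma$, an inequality
of Li-Yau type \cite{LY}. It follows that
\[
\Delta u(x,t)\le Cg(x),\qquad g=G_1*(h_0-\bar u).
\]
By (a) and Lemma \ref{refl}(ii), it suffices to find $D=D(R_1)\ge R_1$
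such that
\begin{equation}\label{g}
g(x)\le\osc_{B_D}\bar u+4g_e(x).
\end{equation}

Write $g=\int_0^{h_0}g^h\,dh$, where $g^h=G_1*1_{U_h}$ and
$U_h=\{\bar u<h\}$. Now reflect in $\{y\cdot e=R_1\}$, and let $\pi$ be
the probability measure $G_1(x-y)\,dy$. Then $g^h(x)=\pi(U_h)$ and
\[
g^h_e(x)=\frac12\int_{\{y\cdot e>R_1\}}(y\cdot e-R_1)
\big(1_{U_h}(y)-1_{U_h}(y^*)\big)\,d\pi(y).
\]
The integrand is nonnegative by Lemma \ref{refl}(i). So
$g^h_e(x)\ge\pi(U_h')/2$, where
\[
U_h'=\{y\in U_h:\ y^*\notin U_h,\ y\cdot e\ge R_1+1\}.
\]

The levels $h>\inf_{B_D}\bar u$ contribute at most $\osc_{B_D}\bar u$ to
$g(x)$. For any other level $h>0$, the distance $\rho$ from $0$ to $U_h$
is at least $D$, and $U_h\supset\{|y|>\rho+2R\}$ by Lemma
\ref{refl}(iii). In particular $U_h$ contains the open unit ball about
$(\rho+2R+1)e$. This ball lies within distance $\rho-2$ of $x$, so
\[
\pi(U_h)\ge ce^{-(\rho-2)^2/4}.
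\]
If $y\in U_h\setminus U'_h$, then one of the points $y'\in\{y,y^*\}$
satisfies $|y'|\ge\rho$ and $y'\cdot e\le R_1+1$. For $D$ large this
gives
\[
|y-x|^2=|y'-x|^2\ge\rho^2-R_1^2-2R_1\ge(\rho-1)^2 .
\]
Hence $\pi(U_h\setminus U_h')\le C\rho^ne^{-(\rho-1)^2/4}\le\pi(U_h)/2$
for $D$ large, and so $g^h(x)\le4g^h_e(x)$. Integration in $h$ proves
\eqref{g}.
\end{proof}

\subsection{Calculations on the test function}

For $r\ge2R$ set $\phi=\log\psi$ and
\[
\cL=\partial_t-\Delta-f_u(u,t),\qquad
\cP=\partial_t-\Delta-2\n\phi\cdot\n,\qquad q=\frac{\cL\psi}\psi .
\]
For every function $Z$ we have
\begin{equation}\label{conj}
\cL(\psi Z)=\psi\,(\cP Z+qZ).
\end{equation}
Let $X_a$ run over the fields $x_i\partial_j-x_j\partial_i$, $i<j$. They
commute with $\Delta$ and $\partial_r$, and $\Delta_S=\sum_aX_a^2$ is the
spherical Laplacian. Differentiating \eqref{eq}, we get
\begin{equation}\label{q}
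\cL X_au=0,\qquad\cL\Delta u=f_{uu}|\n u|^2,\qquad
q=-\frac{n-1}{r^2}+\frac{2\Delta_Su}{r^3\psi}.
\end{equation}

\begin{proposition}\label{speed}
There is a universal $R_1$ such that $|\Delta u|\le C\psi$ on the set
$\{R_1+1\le r\le4c_1t\}$.
\end{proposition}

\begin{proof}
We work in $\cC_1=\{R_1\le r\le4c_1t\}$, where
$R_1\ge\max\{R_0,2R+4,8c_1\}$. There $t\ge2$ and $\psi\le C$. Until $R_1$
is fixed, the constants do not depend on it. Set
\[
w=\frac{\Delta u}\psi,\qquad\xi_a=\frac{X_au}\psi,\qquad\xi=(\xi_a).
\]
By \eqref{jones}, $|\xi|\le C$. Since
$X_a\psi=-\partial_r(\xi_a\psi)$, we have
$X_a\phi=-\partial_r\xi_a-\xi_a\phi_r$. Thus
\[
\Big|\frac{\Delta_Su}\psi\Big|
=\Big|\sum_a(X_a\xi_a+\xi_aX_a\phi)\Big|\le Cr|\n\xi|+C|\phi_r| .
\]
Also $w=-\phi_r-(n-1)/r+\Delta_Su/(r^2\psi)$. For $R_1$ large we conclude
that
\begin{equation}\label{wphi}
|w+\phi_r|\le\frac{|w|}2+1+|\n\xi|,\qquad
|q|\le\frac C{r^2}(1+|\n\xi|)+\frac C{r^3}|w| .
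\end{equation}

Let $H=|\xi|^2+\psi$ and $E=|\n\xi|^2+\psi|\n\phi|^2$. From
\eqref{conj} and \eqref{q},
\[
\cP\xi_a=-q\xi_a,\qquad
\cP\psi=(f_u+q)\psi-2\psi|\n\phi|^2,\qquad
\cP w=f_{uu}\frac{|\n u|^2}\psi-qw .
\]
Therefore $H\le C$ and
\begin{equation}\label{H}
\cP H\le-2E+C\psi+C|q|,\qquad|\n H|^2\le CE .
\end{equation}

For $\sigma=\pm1$ consider the test function
\[
\Theta=\sigma w\,e^{\ve H+\chi},\qquad
\chi=\begin{cases}R_1/r,&\sigma=1,\\
\log(1-R_1/r),&\sigma=-1,\end{cases}
\]
where $\ve\in(0,1]$ will be fixed below. Put $d=e^\chi\le e$ and
$p=-\sigma\chi'(r)$. In both cases
\begin{equation}\label{chi}
r^{-2}\le p\le C/d,\qquad|\Delta\chi|\le Cp/d .
\end{equation}
Suppose that the maximum of $\Theta$ on the compact set
$\cC_1\cap\{t\le T\}$ is attained at a point with $R_1<r<4c_1t$ and
$W:=\sigma w\ge1$. There $\cP\log\Theta\ge0$ and
$\n\log W=-\n(\ve H+\chi)$. Hence
\[
\cP\log W=\frac{\cP W}W+|\n\log W|^2\le C\psi+|q|+C\ve^2E+2p^2 .
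\]
By \eqref{wphi} and \eqref{chi},
\[
\cP\chi=-\Delta\chi+2\sigma p\phi_r
\le\frac{Cp}d+p\,(2+2|\n\xi|-W).
\]
Add these two inequalities to $\ve$ times the first one in \eqref{H}, and
fix $\ve$ small. Using \eqref{wphi} for $q$, we find
\[
0\le C\psi-\ve E+\frac{Cp}d+Cp|\n\xi|-\Big(1-\frac C{R_1}\Big)pW .
\]
Now fix $R_1$ with $C/R_1\le1/2$. We have
$Cp|\n\xi|\le\ve E/2+Cp/d$. Moreover, \eqref{wphi} gives
$W\le2(|\phi_r|+1+|\n\xi|)$, so $\psi W^2\le C(E+\psi)$. It follows that
\[
0\le\psi\,(C-cW^2)+p\Big(\frac Cd-\frac W2\Big).
\]
Thus $Wd\le C$, and $\Theta\le C$ at this point.

It remains to check the boundary. On $r=4c_1t$ we have $\Theta\le C$ by
Lemma \ref{tail}. On $r=R_1$ we have $\Theta\le C$ by Lemma \ref{core}(b)
if $\sigma=1$, and $\Theta=0$ if $\sigma=-1$. So $\Theta\le C$ in $\cC_1$
for both signs, which proves the proposition.
\end{proof}

\begin{lemma}\label{harnack}
There is a universal $R_2\ge\max\{R_0,9c_1\}$ such that
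\[
|\n^ku|+|\n^kXu|\le C_k\psi\quad(k\ge1)\qquad\text{in }\
\cC=\{R_2\le r\le3c_1t\}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{speed}, the vector field
$-\Delta u\,\n u/|\n u|^2$ has length at most a universal constant
$\Lambda$ on $\{R_1+1\le r\le4c_1t\}$. Along its integral curves $y(s)$,
the function $u(y(s),s)$ solves $\alpha'=f(\alpha,s)$.

Let $(x,t)\in\cC$, $e=x/|x|$ and $\ell=2+2\Lambda$. If $R_2$ is large,
the cylinder $B_{\ell+1}(x)\times[t-2,t]$ lies in the above set, and
$|\n u|\le-2u_e$ on it by Lemma \ref{refl}(iv). The Harnack inequality
for $-u_e$ gives
\[
\osc_{B_\ell(x)}u(\cdot,t-2)\le C\psi(x,t).
\]
Let $\alpha'=f(\alpha,s)$ and $\alpha(t-2)=u(x,t-2)$. The integral curve
through any point of $B_2(x)\times[t-2,t]$ starts in $B_\ell(x)$ at time
$t-2$. By Gronwall's inequality, $|u-\alpha|\le C\psi(x,t)$ on
$B_2(x)\times[t-2,t]$.

The interior estimates for \eqref{lin} now give
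$|\n^ku|\le C_k\psi(x,t)$ on $B_1(x)\times[t-1,t]$. On this cylinder
$|Xu|\le C\psi(x,t)$ by \eqref{jones}, and $\cL Xu=0$. The interior
estimates then bound $\n^kXu$.
\end{proof}

Let $\cB$ be the class of functions on $\cC$ which are universally
bounded together with each of their spatial derivatives. By Lemma
\ref{harnack}, \eqref{jones} and \eqref{q},
\begin{equation}\label{B}
\frac{\n u}\psi,\quad\frac{\n^2u}\psi,\quad\n\phi,\quad Z_1,\quad r^2q
\quad\text{belong to }\cB .
\end{equation}
For the last one, note that $r^{-1}\Delta_Su=\sum_ar^{-1}X_a(X_au)$ and
that the coefficients of $r^{-1}X_a$ belong to $\cB$.

\begin{lemma}\label{struct}
In $\cC$ we have
\begin{equation}\label{Zeq}
\cP Z_k+qZ_k=S_k,
\end{equation}
where $S_1=0$ and, for $k\ge2$, $S_k$ is a finite sum of products of the
following form. One factor belongs to $\cB$. There are at least two other
factors, and each of them is a component of $\n(Z_l\theta)$ or
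$\n^2(Z_l\theta)$ for some $1\le l<k$.
\end{lemma}

\begin{proof}
The computation is local. Let $\zeta(x,t,\ve)$ vanish at $\ve=0$, put
$Y=\zeta\theta$, and define $u^\ve$ for small $\ve$ by
\[
u^\ve(x+Y,t)=u(x,t).
\]
Let $(J_{ki})$ be the inverse of the matrix
$(\delta_{ik}+\partial_kY_i)$. At the point $(x+Y,t)$, with repeated
indices summed,
\[
u^\ve_t=u_t+\frac{\psi\,\zeta_t}{1+\zeta_r},\qquad
\Delta u^\ve=J_{li}\,\partial_l(J_{ki}u_k),\qquad f(u^\ve,t)=f(u,t).
\]
Hence
\begin{equation}\label{zeta}
u^\ve_t-\Delta u^\ve-f(u^\ve,t)
=\frac\psi{1+\zeta_r}\big(\zeta_t-\mathcal F\big),
\end{equation}
where
\[
\mathcal F=\frac{1+\zeta_r}\psi
\big(J_{li}\,\partial_l(J_{ki}u_k)-\Delta u\big).
\]
Since $\zeta_r=\theta_i\theta_k\partial_kY_i$, we may regard $\mathcal F$
as a function of $(x,t,\n Y,\n^2Y)$. It vanishes at $(\n Y,\n^2Y)=0$. Its
Taylor coefficients there are polynomials in $\theta$, $\n u/\psi$ and
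$\n^2u/\psi$, so they belong to $\cB$.

First take $\zeta=\ve Z$ with $Z$ arbitrary. Then
$\partial_\ve u^\ve=\psi Z$ at $\ve=0$. Differentiating \eqref{zeta} and
using \eqref{conj}, we see that the linear part of
$\zeta\mapsto\zeta_t-\mathcal F$ is $\cP+q$.

Next choose $\zeta$ so that $u^\ve(y,t)=u(e^{\ve M}y,t)$. The left side
of \eqref{zeta} is then zero, and $\partial_\ve^k\zeta=Z_k$ at $\ve=0$ by
\eqref{Zrho}. Differentiating $\zeta_t=\mathcal F$ $k$ times at $\ve=0$
gives \eqref{Zeq}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

The theorem will follow from Lemma \ref{tail} and the next proposition.

\begin{proposition}\label{main}
$Z_k\in\cB$ for every $k\ge1$.
\end{proposition}

\begin{proof}
The case $k=1$ is in \eqref{B}. Let $k\ge2$ and assume that
$Z_1,\dots,Z_{k-1}\in\cB$. Set $E_0=0$ and
\[
E_l=\sum_{j=1}^l\big(|\n Z_j|^2+|\n^2Z_j|^2\big).
\]
For $j<l\le k$, the components of $\n(Z_j\theta)$ and $\n^2(Z_j\theta)$
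belong to $\cB$ and are bounded by $C(E_{l-1}+r^{-2})^{1/2}$. Each term
of $S_l$ contains two such factors. After one differentiation, at least
one of them is left unchanged. Therefore $S_l\in\cB$ and
\begin{equation}\label{S}
|S_l|+|\n S_l|^2\le C(E_{l-1}+r^{-2}),\qquad1\le l\le k .
\end{equation}

For $l\le k-1$, we deduce from \eqref{B}, \eqref{Zeq} and \eqref{S} that
\[
\cP Z_l^2\le-2|\n Z_l|^2+C(E_{l-1}+r^{-2})
\]
and
\begin{align*}
\cP|\n Z_l|^2&=2\n Z_l\cdot\n(S_l-qZ_l)
+4\n^2\phi(\n Z_l,\n Z_l)-2|\n^2Z_l|^2\\
&\le-2|\n^2Z_l|^2+C|\n Z_l|^2+C(E_{l-1}+r^{-2}).
\end{align*}
Define $H_0=0$ and $H_l=|\n Z_l|^2+a_lZ_l^2+b_lH_{l-1}$. Choosing first
$a_l$ and then $b_l$ large, for $l=1,\dots,k-1$ in turn, we obtain
\begin{equation}\label{Hl}
0\le H_l\le C,\qquad\cP H_l\le-E_l+Cr^{-2}.
\end{equation}

Now consider $\Theta=\pm Z_k+aH_{k-1}$. For a large universal $a$,
\eqref{Zeq}, \eqref{S} and \eqref{Hl} give
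\[
\cP\Theta\le-E_{k-1}+Cr^{-2}(1+|Z_k|).
\]
On the other hand, $Z_k=\cD Z_{k-1}$, so
\begin{equation}\label{key}
|Z_k|\le Cr|\n Z_{k-1}|\le CrE_{k-1}^{1/2}.
\end{equation}
Consequently
\[
r^2\,\cP\Theta\le C+C|Z_k|-cZ_k^2 .
\]
Take a maximum point of $\Theta$ on $\cC\cap\{t\le T\}$. If
$R_2<r<3c_1t$ there, then $\cP\Theta\ge0$, and so $|Z_k|\le C$ at that
point. The same bound holds on $r=3c_1t$ by Lemma \ref{tail}, and on
$r=R_2$ by \eqref{key}. Thus $\Theta\le C$ for both signs and all $T$.
That is, $|Z_k|\le C$ in $\cC$.

It remains to bound the derivatives of $Z_k$ at a point $(x,t)\in\cC$. If
$r\ge c_1t$, we use Lemma \ref{tail}. If $r\le R_2+1$, we use
$Z_k=\cD Z_{k-1}$. Otherwise $B_1(x)\times[t-1,t]\subset\cC$, and we
apply the interior estimates to \eqref{Zeq}.
\end{proof}

Let $|x|\ge R_*:=R_2+2R$. By Lemma \ref{refl}(ii) and (iii), the level
surface through $x$ is a smooth radial graph over $\Sph$ with
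$\big|\varrho-|x|\big|\le2R$. Lemma \ref{tail} and Proposition \ref{main}
show that $|Z_k|\le C_k(1+|x|/t)^{k-1}$ on it, for every $M$. By
\eqref{Zrho}, this bounds the derivatives of $\varrho$ along all great
circles, hence its symmetrized covariant derivatives. These differ from
the covariant derivatives by terms of lower order, and \eqref{rho}
follows by induction.

If $g_S$ is the round metric, the two fundamental forms of the graph are
\[
\varrho^2g_S+d\varrho\otimes d\varrho\qquad\text{and}\qquad
\frac{\varrho^2g_S+2\,d\varrho\otimes d\varrho
-\varrho\,\n^2_{\Sph}\varrho}{\sqrt{\varrho^2+|d\varrho|^2}} .
\]
So \eqref{kappa} follows from \eqref{rho} with $k=1,2$. Theorem \ref{th1}
is proved. \qed

\section{Proof of Theorem \ref{th2}}

We first prove a Liouville type lemma for the heat equation. Recall that
a solution $z$ of the heat equation on $\R^d\times[s_0,s]$ which is
bounded below satisfies $z(\cdot,s)=G_{s-s_0}*z(\cdot,s_0)$; see
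\cite{Ar}. Since $\n^2G_\tau\ge-G_\tau I/(2\tau)$, this implies
\begin{equation}\label{ham}
\n^2z(x,s)\ge-\frac{z(x,s)-\inf z(\cdot,s_0)}{2(s-s_0)}\,I,
\end{equation}
a weak form of Hamilton's matrix inequality \cite{Ha}. In particular, a
nonnegative solution defined for all negative times is convex in $x$, and
hence nondecreasing in $s$.

\begin{lemma}\label{liou}
Let $w_s=\Delta w$ in $\R^n\times\R$, with $w(\cdot,0)$ nonconstant.
Suppose that for every plane $\{y\cdot e=\mu\}$ with $\mu\ge R$,
\begin{equation}\label{wrefl}
w(y,s)\ge w(y^*,s)\qquad\text{if }y\cdot e\ge\mu .
\end{equation}
Then $\n^2w(\cdot,0)$ is positive definite in $\R^n$.
\end{lemma}

\begin{proof}
As in Lemma \ref{refl}, we have $w_e\ge0$ on $\{y\cdot e\ge R\}$ and
\begin{equation}\label{w2R}
w(y,s)\ge w(x,s)\qquad\text{if }|y|\ge|x|+2R .
\end{equation}
In particular, the minimum of $w(\cdot,s)$ is attained in
$\overline B_R$.

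Fix a plane as in \eqref{wrefl}, and let $\tau=y\cdot e-\mu$. The
function $(w(y,s)-w(y^*,s))/\tau$ is smooth, nonnegative and even in
$\tau$. If $|\tau|$ is regarded as the radial variable of $\R^3$, it
solves the heat equation in $\R^{n+2}\times\R$. So it is nondecreasing in
$s$. Letting $\tau\to0$, we get
\begin{equation}\label{we}
0\le w_e(y,s)\le w_e(y,0)\qquad\text{for }y\cdot e\ge R,\ s\le0 .
\end{equation}
Taking $\mu=4R$ and using \eqref{w2R}, we also get
\[
\osc_{B_{3R}}w(\cdot,s)\le\sup_{y\in B_{3R}}\big(w(y^*,0)-w(y,0)\big)
\qquad\text{for }s\le0 .
\]
Let $|x_1|=2R$. Applying \eqref{we} to $n$ independent directions close
to $x_1/|x_1|$, we see that $\n w$ is bounded near $x_1$, uniformly for
$s\le0$. By the interior estimates, $w_s(x_1,s)=\Delta w(x_1,s)$ is
bounded for $s\le0$. Hence there is $\Lambda$ such that
$\min w(\cdot,s)\ge-\Lambda(1+|s|)$ for $s\le0$. Letting $s_0\to-\infty$
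in \eqref{ham} gives $\n^2w\ge-\Lambda I$ everywhere.

Fix $e\in\Sph$. Then $w_{ee}+\Lambda$ is a nonnegative solution of the
heat equation, so it is nondecreasing in $s$. As $s\to-\infty$ it
converges locally uniformly to a nonnegative harmonic function, that is,
to a constant. Thus $w_{ee}$ decreases to a constant $k$. For $\tau>R$
and $s\le0$, \eqref{we} gives
\[
0\le w_e(\tau e,s)\le w_e(Re,0)+\int_R^\tau w_{ee}(\sigma e,s)\,d\sigma .
\]
Letting $s\to-\infty$ and then $\tau\to\infty$, we find $k\ge0$. So
$w_{ee}\ge0$.

Suppose that $w_{ee}(\cdot,0)$ vanishes at a point. Then it vanishes
identically, by the strong maximum principle. Hence $w_e(\cdot,0)$ is
constant on each line parallel to $e$. It is nonnegative at one end of
the line and nonpositive at the other, so $w_e(\cdot,0)\equiv0$. By
\eqref{w2R}, $w(y,0)=w(y+\tau e,0)\ge w(x,0)$ for all $x,y$ and large
$\tau$. Thus $w(\cdot,0)$ is constant, a contradiction.
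\end{proof}

Theorem \ref{th2} will follow from Theorem \ref{th1} and the next
proposition.

\begin{proposition}\label{concave}
For each $D\ge R_2+1$ there are $T,\ve>0$, depending only on $D$, $n$,
$R$ and the $A_k$, such that $\n^2u(\cdot,t)$ is negative definite on
$\overline B_D$ whenever $t\ge T$ and $\osc_{B_D}u(\cdot,t)\le\ve$.
\end{proposition}

\begin{proof}
Otherwise there are $f^j$ and $u^j$ satisfying \eqref{eq}--\eqref{u}, and
times $t_j\to\infty$, such that $\osc_{B_D}u^j(\cdot,t_j)\to0$ and
$\n^2u^j(\cdot,t_j)$ fails to be negative definite at some point of
$\overline B_D$.

Fix $x_0$ with $|x_0|=R_2$, and let $N_j=\psi^j(x_0,t_j)>0$. By Lemma
\ref{harnack} and the equation for $\n u^j$, we have
$|\n\psi^j|+|\partial_t\psi^j|\le C\psi^j$ in $\cC$. Hence
$N_j\le C\osc_{B_D}u^j(\cdot,t_j)\to0$. Also
$\psi^j(x_0,t_j+s)\le e^{C|s|}N_j$ for bounded $s$ and large $j$. By
Lemma \ref{core}(a), for every $D'$,
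\begin{equation}\label{oscj}
\osc_{B_{D'}}u^j(\cdot,t_j+s)=O(N_j),\qquad\text{locally uniformly in }s .
\end{equation}
For given $x$, apply the interior estimates to
$u^j(\cdot+x_0-x,\cdot)-u^j$, which solves \eqref{lin}. Together with
$|\n u^j(x_0,\cdot)|\le2\psi^j(x_0,\cdot)$, this shows that
$\n u^j(x,t_j+s)=O(N_j)$, locally uniformly in $(x,s)$. Set
\[
v^j(x,s)=-\frac{\n u^j(x,t_j+s)}{N_j}\,
\exp\Big(-\int_{t_j}^{t_j+s}f^j_u(u^j(0,t),t)\,dt\Big).
\]
Then $v^j$ is locally bounded and $v^j_s=\Delta v^j+V^jv^j$. The spatial
derivatives of $V^j$ are bounded, and $V^j\to0$ locally uniformly by
\eqref{oscj}.

A subsequence converges locally uniformly, with all spatial derivatives,
to a solution $v$ of the heat equation in $\R^n\times\R$. We have
$v=\n w$ for some $w$. After adding a function of $s$ to $w$, we may
assume $w_s=\Delta w$. The difference $w(y,s)-w(y^*,s)$ is a line
integral of $v$, so Lemma \ref{refl}(i) passes to the limit and gives
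\eqref{wrefl}. Moreover $w_r(x_0,0)=1$.

By Lemma \ref{liou}, $\n^2w(\cdot,0)$ is positive definite. But
$-\n^2u^j(\cdot,t_j)/N_j$ converges to it uniformly on $\overline B_D$, a
contradiction.
\end{proof}

By \eqref{kappa}, there are universal $R^*\ge R_*$ and $T_1$ such that
\begin{equation}\label{out}
\kappa_i(x,t)\ge\frac1{2|x|}\qquad\text{for }|x|\ge R^*,\ t\ge T_1 .
\end{equation}
So $u(\cdot,t)$ satisfies \eqref{sq} at these points. Proposition
\ref{concave} with $D=R^*$ gives \eqref{sq} on $\overline B_{R^*}$.
Theorem \ref{th2} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
After rescaling $u$ and cutting off $f$, conditions \eqref{f} and
\eqref{u} hold. Under the hypotheses of the corollary, the theorem of
Du-Pol\'a\v cik \cite{DP} states that $u(\cdot,t)$ converges locally
uniformly to a steady state $\varphi$, which is either constant, or
radially symmetric and decreasing about some point $x_0$. In the first
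case Theorem \ref{th2} applies.

In the second case, $-\varphi_e$ is a nontrivial nonnegative solution of
the linearized equation on $\{(x-x_0)\cdot e>0\}$ which vanishes on the
boundary. The strong maximum principle and the Hopf lemma give
$\n\varphi\ne0$ away from $x_0$, and $\varphi_{ee}(x_0)<0$. Thus
$\varphi$ satisfies \eqref{sq}. On the compact set
$\overline B_{R^*}\times\Sph$, condition \eqref{sq} is stable under $C^2$
perturbations, and $u(\cdot,t)\to\varphi$ in $C^2(\overline B_{R^*})$ by
\eqref{decay}. Outside this ball we use \eqref{out}.
\end{proof}

\section{Proof of Theorem \ref{th3}}

Let $\mu\ge R$. The function $u(y^*,t)-u(y,t)$ is nonnegative where
$y^*\in K$. On the rest of $\{y\cdot e>\mu\}$ it solves a linear
parabolic equation with bounded coefficients, by \eqref{ell} and the
invariance of $F$. So Lemma \ref{refl}(i) still holds. It follows that
$u_e\le0$ on $\{x\cdot e\ge R\}$, and that the line $x+\R\,\n u(x,t)$
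meets $\overline B_R$ whenever $|x|>R$ and $\n u(x,t)\neq0$.

Let $|x_j|\to\infty$, $t_j\to\infty$ and $|\n u(x_j,t_j)|\ge\delta$, and
let $\kappa^j$ be a principal curvature at $(x_j,t_j)$. It suffices to
show that $|x_j|\kappa^j\to1$ along a subsequence.

Choose orthonormal coordinates $y$ centered at $x_j$, with
$e_1=-\n u/|\n u|$ at $(x_j,t_j)$ and with $e_2$ a principal direction
for $\kappa^j$. Let $u^j(y,s)$ denote $u$ in these coordinates at time
$t_j+s$. The normal line meets $\overline B_R$ at a point
$y=-\rho_je_1$, with $\big|\rho_j-|x_j|\big|\le R$. Differentiating along
the rotations about this point, we see that the test function
\[
\Phi^j=(\rho_j+y_1)\,\partial_2u^j-y_2\,\partial_1u^j
\]
solves the linearized equation. Every normal line passes within distance
$2R$ of this point, so $|\Phi^j|\le2R|\n u^j|$. Moreover,
\begin{equation}\label{Phi}
\partial_2\Phi^j(0,0)=|\n u(x_j,t_j)|\,(1-\rho_j\kappa^j).
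\end{equation}

By the interior estimates we may assume that $u^j\to U$ and
$\Phi^j\to\Phi$ smoothly on compact subsets of $\R^n\times\R$, and that
$F(\cdot,\cdot,\cdot,t_j+s)$ converges smoothly on compact sets. We have
$U_e\le0$ for every $e$ with $e\cdot e_1>0$. Hence $U=U(y_1,s)$, and
\[
\Psi:=-\partial_1U\ge0,\qquad|\Phi|\le2R\Psi .
\]
Both $\Psi$ and $\Phi$ are bounded, and are annihilated by the limit
\[
L=\partial_s-a^{ik}\partial_{ik}-b^i\partial_i-V
\]
of the linearized operators. The coefficients of $L$ are bounded and
depend only on $(y_1,s)$. The reflection $y\mapsto\bar y$ in the plane
$\{y_2=0\}$ fixes $(\n^2U,\n U)$. So the invariance of $F$ gives $b^2=0$
and $a^{2k}=0$ for $k\ne2$. Therefore $z(y,s)=\Phi(y,s)-\Phi(\bar y,s)$
satisfies $Lz=0$ and $|z|\le4R\Psi$, and it vanishes on $\{y_2=0\}$.

For $T>0$ let
\[
\omega(y_2,s)=\operatorname{erf}\Big(\frac{y_2}{\sqrt{4\lambda(s+T)}}\Big),
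\qquad y_2>0,\ s>-T .
\]
Then $\omega_s=\lambda\omega_{22}$ and $\omega_{22}\le0$, so
\[
L(\Psi\omega)=(\lambda-a^{22})\,\Psi\,\omega_{22}\ge0 .
\]
Since $\omega=1$ at $s=-T$, the maximum principle gives
$|z|\le4R\Psi\omega$ for $y_2>0$ and $s>-T$. Letting $T\to\infty$, we get
$z\equiv0$, and hence $\partial_2\Phi(0,0)=0$. By \eqref{Phi} and
$|\n u(x_j,t_j)|\ge\delta$, we conclude that $\rho_j\kappa^j\to1$.
Theorem \ref{th3} is proved. \qed

\end{document}
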